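\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Si{\Sigma}\def\La{\Lambda}\def\De{\Delta}\def\ep{\varepsilon}
\def\J{\mathcal J^\phi}\def\U{\mathcal U}\def\A{\mathcal A}
\def\D{\mathcal D}\def\W{\mathcal W}\def\M{\overline{\mathcal M}}
\def\dbar{\bar\partial}\def\ov{\overline}\def\wt{\widetilde}
\def\ind{\operatorname{ind}}\def\vol{\mathrm{vol}}
\def\vir{\mathrm{vir}}\def\Ob{\mathrm{Ob}}

\title{Super-rigidity and elementary curves in Real Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

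\begin{abstract}
We prove that on a symplectic manifold of dimension at least six with an anti-symplectic involution, the index zero curves of a generic Real almost complex structure are super-rigid. Each Real Gromov--Witten invariant of a compact Calabi--Yau 3-fold therefore localizes to finitely many embedded curves. We then show that, below any area bound, the almost complex structure can be chosen so that every Real curve is elementary. For such a choice the connected Real Gromov--Witten series is a finite sum, with one term for each Real curve, of the local series computed by Georgieva and Ionel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gromov--Witten invariants of a Calabi--Yau 3-fold are usually understood by imagining that its curves are embedded and isolated, so that each one contributes the invariants of its normal bundle. In the presence of an anti-symplectic involution, the invariants were constructed in all genera by Georgieva and Zinger \cite{GZ}, and the local theory of a Real curve was solved by Georgieva and Ionel \cite{GI}. The local invariants are equivariant residues on a non-compact 3-fold. They are identified in \cite{GI} with actual multiple cover contributions for certain curves of genus $0$ and $1$. This leaves two questions about a compact Real 3-fold. Do its invariants localize to isolated embedded curves? If so, can the contribution of every curve be made equal to the local formula? In this paper we answer both questions affirmatively.

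Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n\ge6$ with an anti-symplectic involution $\phi$. Let $\J$ be the space of smooth compatible almost complex structures with $\phi^*J=-J$, in the $C^\infty$ topology. By a \textsf{curve} we mean the image of a simple $J$-holomorphic map from a closed connected surface $\Si$. Its \textsf{index} is $(n-3)\chi(\Si)+2c_1(X)[\Si]$, and it is \textsf{Real} if it is preserved by $\phi$. An embedded curve is \textsf{super-rigid} if its normal Cauchy--Riemann operator is injective after pullback to every branched cover.

Without an involution, generic super-rigidity was conjectured by Bryan and Pandharipande \cite{BP} and proved by Wendl \cite{We}; see also \cite{DW2}. That theorem says nothing about $\J$, which has infinite codimension among all compatible structures. In \S\S\ref{S.petri}--\ref{S.rigid} we prove the Real statement.

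\begin{theorem}[Real super-rigidity]\label{T.A}
For $J$ in a residual subset of $\J$ there are no curves of negative index, and the curves of index zero, Real or not, are embedded, pairwise disjoint and super-rigid. If $n=3$, only finitely many of them lie below any given area bound.
\end{theorem}

The proof follows Wendl's strategy. As in Taubes's work \cite{T}, the pulled-back operator is split according to representations of the covering group, and transversality is reduced to a local Petri condition. Here the group contains anti-holomorphic elements and branch points can be confined to the real locus. In dimension six the index of the pieces is just negative enough for the argument to close. We also give a short proof that the Petri condition is generic.

Theorem~\ref{T.A} does not determine the contribution of a curve, which already in the complex theory depends on the normal operator \cite{BS}. In \S\ref{S.elem} we introduce a class of \textsf{elementary} Real operators, modeled on those of Lee--Parker \cite{LP} and Ionel--Parker \cite{IP}, whose contribution can be computed. A Real curve is elementary if its normal operator is. Below, a \textsf{Real Calabi--Yau 3-fold} is a triple $(X,\omega,\phi)$ with $n=3$ and $c_1(X)=0$ whose fixed locus $X^\phi$ is orientable or empty.

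\begin{theorem}[Elementary normal form]\label{T.B}
Let $X$ be a Real Calabi--Yau 3-fold and let $\La>0$. For a $C^0$-dense set of $J\in\J$, the curves of area at most $\La$ are finite in number, embedded, disjoint and super-rigid, and every Real curve among them is elementary.
\end{theorem}

This uses a feature special to the Real theory. A complex elementary curve has a prescribed sign, so the expansion in elementary curves in \cite{IP,DIW} is a virtual one, obtained by wall-crossing. By contrast, an automorphism of a Real bundle can reverse the orientation of the determinant line. We deduce that every Real operator which is invertible on invariant sections can be deformed to an elementary one through such operators. In \S\ref{S.normal} we insert this deformation slowly into a thin neighborhood of the curve, so that only Real curves of larger area are created.

To state the resulting formula, set $H_\rho=\prod_{\square\in\rho}2\sinh\frac{h(\square)u}{2}$ for a partition $\rho$ with hooklengths $h(\square)$. Let $\rho'$ be the conjugate partition and $\delta(\rho)$ the length of the main diagonal. By \cite[Theorem 1.1 and \S10]{GI}, the connected local invariants of a Real curve of genus $g$ have the generating function
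\begin{equation}\label{Fg}
F_g(u,q)=\log\sum_{\rho=\rho'}\Big((-1)^{\frac{|\rho|-\delta(\rho)}2}H_\rho\Big)^{g-1}q^{|\rho|}
-\frac12\log\sum_{\rho}\Big((-1)^{|\rho|}H_\rho^2\Big)^{g-1}q^{2|\rho|}.
\end{equation}
When $X$ has a twisted orientation in the sense of \cite[Definition A.1]{GI}, write $CRGW_{A,h}(X)$ for its Real invariant with connected genus $h$ domain and class $A\ne0$, with the sign convention of \S\ref{S.formula}.

\begin{theorem}[Local-to-global formula]\label{T.C}
Let $X$ be a Real Calabi--Yau 3-fold with a twisted orientation, and let $J$ be as in Theorem~\ref{T.B}. Then, modulo classes of area greater than $\La$,
\[
\sum_{A\neq0}\sum_{h\ge0}CRGW_{A,h}(X)\,u^{h-1}q^A=\sum_{\Si}F_{g(\Si)}\big(u,\ep_\Si\,q^{[\Si]}\big).
\]
The sum is over the finitely many Real curves of area at most $\La$, and $\ep_\Si=\pm1$ is the sign with which $\Si$ itself is counted.
\end{theorem}

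Theorems~\ref{T.A} and~\ref{T.B} use no virtual techniques. The virtual class enters only in \S\ref{S.formula}, through the standard properties listed there. The structure $J$ in Theorem~\ref{T.B} depends on $\La$, and we do not compute the contributions of non-elementary curves.

\section{Normal operators and rescaling}\label{S.rescale}

\subsection{Real operators}
Let $N$ be a complex vector bundle over a closed connected Riemann surface $\Si$. A \textsf{Cauchy--Riemann operator} on $N$ is an operator $D=\dbar+a$, where $a:N\to\La^{0,1}\otimes N$ is real-linear. We regard it as a Fredholm map $W^{1,p}\to L^p$ with $p>2$. By the similarity principle, a local solution of $D\xi=0$ on a connected set either vanishes identically or has isolated zeros of finite order. We call this \textsf{unique continuation}.

The operator is \textsf{$d$-rigid} if $f^*D$ is injective for every nonconstant holomorphic map $f:C\to\Si$ of degree at most $d$ with $C$ closed and connected. It is super-rigid if this holds for all $d$.

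Suppose $c$ is an anti-holomorphic involution of $\Si$ with an anti-linear involutive lift $\tau$ to $N$. Then $D$ is \textsf{Real} if it commutes with $\tau$, and $D^+$ denotes its restriction to invariant sections. The index of $D^+$ is half that of $D$.

An embedded curve $\Si\subset X$ has a normal bundle $N$ of rank $n-1$ and a normal operator
\begin{equation}\label{normal}
D\xi=\tfrac12\pi_N\big(\nabla\xi+J\circ\nabla\xi\circ j+(\nabla_\xi J)\circ j\big),
\end{equation}
where $\nabla$ is any torsion-free connection. The index of $D$ is the index of $\Si$. If $\Si$ is Real, then so is $D$.

\begin{lemma}\label{L.realize}
Let $\Si$ be an embedded $J$-curve and $a:N\to\La^{0,1}\otimes N$ a real-linear map. Assume that $a$ is invariant if $\Si$ is Real, and supported away from $\phi(\Si)$ otherwise. Then there is $J_a\in\J$, equal to $J$ along $\Si$ and outside a given invariant neighborhood of $\operatorname{supp}a$, for which the normal operator is $D+a$. For $a$ with support in a fixed compact set, $J_a$ depends smoothly on $a$ and $J_0=J$.
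\end{lemma}

\begin{proof}
If $Y$ is a $\phi$-invariant symmetric endomorphism of $TX$ anti-commuting with $J$, then $Je^Y\in\J$. If $Y$ vanishes along $\Si$, then passing to $Je^Y$ changes \eqref{normal} by $\frac12\pi_N(\nabla_\xi Y)|_{T\Si}$.

For $v\in N_x$, the map $a(v):T_x\Si\to N_x$ is anti-linear. Define $Y$ at $\exp_x v$ to be the unitary parallel transport of $2(a(v)+a(v)^*)$, multiplied by a cutoff function of $|v|$. Finally replace $Y$ by $\frac12(Y+\phi^*Y)$ if $\Si$ is Real, and by $Y+\phi^*Y$ otherwise.
\end{proof}

\subsection{Compactness}
A \textsf{$J$-cycle} is a finite sum of $J$-curves with positive integer multiplicities. The next lemma is \cite[Proposition 1.9]{DW1}, except that we need it when the almost complex structures converge only uniformly.

\begin{lemma}\label{L.compact}
Let $J_k$ and $J$ be smooth almost complex structures with $J_k\to J$ uniformly near a compact set. Let $S_k$ be $J_k$-curves in that set with bounded area and arbitrary genus. Then a subsequence converges, as currents and in the Hausdorff distance, to a $J$-cycle with connected support.
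\end{lemma}

\begin{proof}
Choose Hermitian metrics for $J_k$ converging uniformly to one for $J$, with fundamental forms $\sigma_k\to\sigma$. By the Federer--Fleming theorem a subsequence converges to an integral cycle $S$. Its mass is at most $\lim S_k(\sigma_k)=S(\sigma)$. By Wirtinger's inequality $S$ is semi-calibrated by $\sigma$, and the area measures converge. The regularity theorem of \cite{DSS} implies that a compactly supported integral cycle semi-calibrated by $\sigma$ is a $J$-cycle; see \cite{DW1}. This step involves only the smooth limit $J$.

In small coordinate balls, all $J_k$ with $k$ large are uniformly tamed by a constant symplectic form. The isoperimetric inequality then bounds the area of $S_k\cap B_\rho(x)$ below by a fixed multiple of $\rho^2$, for $x\in S_k$ and small $\rho$. Hausdorff convergence follows, and with it connectedness.
\end{proof}

\subsection{Rescaling}
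An operator $D$ on $N$ determines an almost complex structure $J_D$ on the total space with the following properties \cite[\S3]{DW1}.
\begin{enumerate}[(i)]
\item The projection to $\Si$ is holomorphic, and the holomorphic lifts of $f:C\to\Si$ are the elements of $\ker f^*D$.
\item $J_D$ is invariant under the dilations $m_\delta(x,v)=(x,\delta v)$, and $|J_D-J_{D'}|\le\mathrm{const}\cdot|D-D'|\,|v|$.
\item On any disc bundle, $J_D$ is tamed by a symplectic form.
\item If $D$ is the normal operator of an embedded $J$-curve, then $m_\delta^*J\to J_D$ on compact sets as $\delta\to0$.
\end{enumerate}
In (iv) a neighborhood of $\Si$ is identified with a disc bundle by the exponential map, equivariantly if $\Si$ is Real. The convergence comes from the Taylor expansion of $J$ along $\Si$, so it is uniform in compact smooth families. By (i), every $J_D$-curve has positive degree over $\Si$. Moreover, $D$ is $d$-rigid if and only if the zero section is the only $J_D$-curve of degree at most $d$.

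The following lemma extends Taubes's rescaling argument, as used in \cite{DW1}, to structures that change slowly with the distance from $\Si$.

\begin{lemma}\label{L.rescale}
Let $J^t$, $t\in[0,1]$, be a smooth family of almost complex structures which agree with $J$ along an embedded curve $\Si$ and have normal operators $D_t$. Let $\ep_k\to0$. Suppose that the functions $\beta_k:[0,\infty)\to[0,1]$ and the smooth almost complex structures $J_k$ satisfy
\begin{equation}\label{slow}
\rho\,|\beta_k'(\rho)|\le\ep_k,\qquad\big|J_k(x,v)-J^{\beta_k(|v|)}(x,v)\big|\le\ep_k|v|.
\end{equation}
Let $S_k\ne\Si$ be $J_k$-curves which lie in shrinking tubular neighborhoods of $\Si$ and are homologous there to $d[\Si]$. Then some $D_t$ is not $d$-rigid. If $d=1$ and $\Si$, $J^t$ and $S_k$ are Real, then some $D_t^+$ is not injective.
\end{lemma}

\begin{proof}
Let $\delta_k>0$ be the maximum of $|v|$ on $S_k$, and pass to a subsequence with $\beta_k(\delta_k)\to t$. We claim that $m_{\delta_k}^*J_k\to J_{D_t}$ uniformly on $|v|\le2$.

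Pullback by $m_\delta$ multiplies matrix entries by at most $\delta^{-1}$, so the error term in \eqref{slow} contributes $O(\ep_k)$. By (iv), the main term is uniformly close to $J_{D_s}(x,v)$ with $s=\beta_k(\delta_k|v|)$. Finally,
\[
|v|\cdot|s-\beta_k(\delta_k)|\le\ep_k|v|\cdot\big|\log|v|\big|\longrightarrow0
\]
uniformly, and the claim follows from (ii).

By (iii) the rescaled curves have bounded area. By Lemma~\ref{L.compact} they subconverge to a $J_{D_t}$-cycle of degree $d$ that meets $|v|=1$. Thus $D_t$ is not $d$-rigid. If $d=1$, the cycle is the graph of a nonzero element of $\ker D_t$, and this element is invariant when the $S_k$ are.
\end{proof}

\begin{cor}\label{C.isolate}
\begin{enumerate}[(a)]
\item For each $d$, $d$-rigidity is an open condition on $D$ and on the complex structures of $\Si$ and $N$.
\item For each $\La$, an embedded super-rigid curve has a neighborhood containing no other curve of area at most $\La$.
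\item Let $n=3$. Suppose that all curves of area at most $\La$ have nonnegative index, and that those of index zero are embedded, disjoint and super-rigid. Then the latter are finite in number.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), suppose that $D_k\to D$ and no $D_k$ is $d$-rigid. Dilate a nonzero $J_{D_k}$-curve of degree at most $d$ so that $\max|v|=1$, and apply (iii) and Lemma~\ref{L.compact}. Part (b) is Lemma~\ref{L.rescale} with $J_k=J^t=J$.

For (c), which is the argument of \cite[Theorem 1.6]{DW1}, take a limit of infinitely many distinct such curves. Its components have $c_1\ge0$ and total $c_1=0$, so they have index zero. By connectedness there is only one component, and this contradicts (b).
\end{proof}

\section{The Petri property}\label{S.petri}

On a disc $\De\subset\C$, an operator of rank $r$ and its transpose for the pairing $\operatorname{Re}\int\eta\xi$ have the form
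\[
D\xi=\partial_{\bar z}\xi+P\xi+Q\bar\xi,\qquad D^\dagger\eta=-\partial_{\bar z}\eta+\eta P+\bar\eta\bar Q.
\]
Here $P$ and $Q$ are matrix-valued functions, $\xi$ is a column vector and $\eta$ is a row vector.

\begin{defn}
$D$ has the \textsf{Petri property} on $\De$ if the following holds on every subdisc. Whenever $\xi_1,\dots,\xi_m\in\ker D$ are linearly independent over $\R$, and $\eta_1,\dots,\eta_m\in\ker D^\dagger$ satisfy $\sum_i\xi_i(z)\otimes_\R\eta_i(z)=0$ for all $z$, all the $\eta_i$ vanish.
\end{defn}

The next result, and the idea of proving it by counting jets, are due to Wendl \cite[\S5]{We}. The proof below is shorter because it first moves to a point where the relation has a simple leading term.

\begin{prop}\label{P.petri}
There are countably many closed semi-algebraic sets, each of codimension at least $3$ in a space of finite jets of $(P,Q)$, with the following property. If the jets of $(P,Q)$ avoid these sets at every point of $\De$, then $D$ has the Petri property on $\De$.
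\end{prop}

\begin{proof}
Suppose that $\xi_i,\eta_i$ violate the property, and form the matrices
\[
K^+(z,w)=\sum_i\xi_i(z)\eta_i(w),\qquad K^-(z,w)=\sum_i\xi_i(z)\ov{\eta_i(w)}.
\]
Together they encode the real tensor $\sum\xi_i(z)\otimes\eta_i(w)$, so both vanish on the diagonal.

\smallskip
{\sc Step 1}. They cannot both vanish to infinite order along the whole diagonal. Otherwise, for every point $z_0$ and every real functional $\lambda$, the solution $\sum\lambda(\eta_i(z_0))\xi_i$ would vanish to infinite order at $z_0$. Unique continuation and independence would then give $\eta_i(z_0)=0$.

Let $k\ge1$ be the least order of a derivative of $K^\pm$ that is not identically zero on the diagonal. Center the coordinate at a point where this derivative is nonzero. The Taylor series of $K^\pm$ at $(0,0)$ have no terms of degree less than $k$. Their degree $k$ parts are polynomials in $z-w$ and $\bar z-\bar w$, since all lower derivatives vanish along the diagonal. The equations for $\xi_i$ and $\eta_i$ give
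\[
\partial_{\bar z}K^\pm=-P(z)K^\pm-Q(z)\ov{K^\mp},\qquad\partial_wK^-=K^-\ov{P(w)}+K^+Q(w).
\]
Comparing terms of degree $k-1$, we find
\begin{equation}\label{leading}
K^+=M\frac{(z-w)^k}{k!}+\dots,\qquad K^-=0+\dots,\qquad M\ne0,
\end{equation}
where the dots denote terms of degree greater than $k$.

\smallskip
{\sc Step 2}. We now work with formal power series. Let $I$ denote integration in $\bar z$ from $0$. A formal solution is determined by its purely holomorphic part $x$ through the recursion
\[
\xi=x-I(P\xi+Q\bar\xi).
\]
In the same way $\eta$ is determined by its holomorphic part $y$.

Fix $\ell>k$, and let $\mathcal V$ be the vector space of tuples $(P,Q,x_1,\dots,x_m,y_1,\dots,y_m)$ truncated in degree $\ell$. The truncation of $F(z)=K^-(z,z)$ in degree $\ell$ is a polynomial map on $\mathcal V$. Let $\mathcal Z\subset\mathcal V$ be the semi-algebraic set on which this map vanishes and \eqref{leading} holds. We estimate the rank of $dF$ at a point of $\mathcal Z$.

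Write $e_{a,b}=z^a\bar z^b/(a!\,b!)$. Vary $Q$ by $e_{a,b}$ times the identity matrix, keeping the other data fixed. The series $S^+=\sum\dot\xi_i(z)\eta_i(w)$ and $S^-=\sum\dot\xi_i(z)\ov{\eta_i(w)}$ satisfy
\[
S^\pm=-I\big(PS^\pm+Q\ov{S^\mp}+e_{a,b}\ov{K^\mp}\big).
\]
Since $I$ raises the total degree by one, $S^-$ begins in degree $a+b+k+1$ with the term $-I\big(e_{a,b}\ov M(\bar z-\bar w)^k/k!\big)$. Likewise, $\sum\xi_i(z)\ov{\dot\eta_i(w)}$ begins with the integral in $w$, from $0$, of $M(z-w)^ke_{a,b}(w)/k!$. Setting $w=z$ and adding gives
\[
\dot F=M\,e_{a+k+1,b}-(-1)^k\,\ov M\,e_{a,b+k+1}+\text{terms of higher degree}.
\]
These variations are linearly independent for $a+b\le\ell-k-1$. Indeed, in a nontrivial combination take the least value of $a+b$ and then the greatest $a$; the term $Me_{a+k+1,b}$ cannot cancel.

Hence $\mathcal Z$ has codimension at least $\frac12(\ell-k)(\ell-k+1)$ in $\mathcal V$. Its projection to the space of jets of $(P,Q)$, and the closure of that projection, have codimension at least
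\[
\tfrac12(\ell-k)(\ell-k+1)-4mr(\ell+1).
\]
For each pair $(m,k)$ choose $\ell$ so that this number is at least $3$. By Step 1, a failure of the Petri property puts the jet of $(P,Q)$ at some point into one of these sets.
\end{proof}

\section{Covers of symmetric curves}\label{S.covers}

In this section $N\to\Si$ has rank $r\ge2$ and $D$ has index zero. We treat two cases together. In the first, $D$ is Real and $\Gamma=\{1,c\}$. In the second there is no involution and $\Gamma$ is trivial. We begin with a form of Sard's theorem that is also used in \S\ref{S.elem}.

\begin{lemma}\label{L.sard}
Let $T_{a,b}$ be Fredholm operators of index $\iota$, depending affinely on $a$ in a vector space $\A$ and smoothly on $b$ in a manifold of dimension $m\le-\iota$. Let $K$ be a compact set of parameters $b$. Assume that for each $b\in K$ and each nonzero $\xi\in\ker T_{0,b}$, the vectors $T_{a,b}\xi$ span the cokernel of $T_{0,b}$. Then there are arbitrarily small $a$ such that $T_{a,b}$ is injective for all $b\in K$.
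\end{lemma}

\begin{proof}
The pairs $(b,\xi)$ with $b\in K$ and $\xi$ a unit vector in $\ker T_{0,b}$ form a compact set. So the spanning condition holds with $a$ restricted to a finite-dimensional subspace $E$. For $a\in E$ small and $b$ near $K$, the solutions $(a,b,\xi)$ of $T_{a,b}\xi=0$ with $\xi\neq0$ therefore form a manifold of dimension $\dim E+m+\iota$. Its quotient by rescaling $\xi$ has dimension less than $\dim E$. Its image in $E$ thus has measure zero.
\end{proof}

\subsection{Twisted operators}
A \textsf{covering datum} consists of the following.
\begin{enumerate}[(i)]
\item A connected Galois cover $\pi:\wt\Si\to\Si$, with group $G_0$ and branch locus $B$, to which the elements of $\Gamma$ lift. We write $G$ for the group of all lifts, so that $G/G_0=\Gamma$.
\item An irreducible real orthogonal representation $W$ of $G$ on which $G_0$ acts faithfully.
\end{enumerate}
Let $D^W$ be the restriction of $\pi^*D\otimes1$ to the $G$-invariant sections of $\pi^*N\otimes_\R W$. Its kernel is $\operatorname{Hom}_G(W,\ker\pi^*D)$.

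\begin{lemma}\label{L.reduce}
If $D^W$ is injective for every covering datum, then $D$ is super-rigid.
\end{lemma}

\begin{proof}
Suppose $\ker f^*D\ne0$ for some $f:C\to\Si$, with or without symmetry. Take the Galois closure of the function field of $C$ over that of $\Si$ or, in the Real case, over its subfield of Real functions. This gives a cover $\pi$ as in (i) that factors through $f$.

Let $W$ be an irreducible subrepresentation of $\ker\pi^*D\ne0$, and let $H\subset G_0$ be the subgroup acting trivially on $W$. It is normal in $G$. The elements of $W$ descend to $\wt\Si/H$. There they are continuous and solve the equation away from a finite set, so they are smooth solutions. The cover $\wt\Si/H$ with the representation $W$ of $G/H$ is then a covering datum with $\ker D^W\ne0$.
\end{proof}

For $x\in B$, let $w_x\ge1$ be the codimension of the subspace of $W$ fixed by the stabilizer in $G_0$ of a point above $x$.

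\begin{lemma}\label{L.index}
We have $\ind D^W=-\frac r{|\Gamma|}\sum_{x\in B}w_x$.
\end{lemma}

\begin{proof}
We may replace $D$ by its complex-linear part. The index on $G_0$-invariant sections is then $2\chi(N\otimes\mathcal E)$, where $\mathcal E=(\pi_*\mathcal O\otimes_\R W)^{G_0}$.

Let the stabilizer above $x$ have order $e$. Near $x$ the sheaf $\mathcal E$ has a basis $z^{a_j}v_j$ with $0\le a_j<e$, where $z$ is a coordinate on $\wt\Si$ and the $v_j$ form an eigenbasis of $W\otimes\C$. Comparing $\pi^*\mathcal E$ with the trivial bundle shows that $x$ contributes $-\sum_ja_j/e$ to $\deg\mathcal E$. Since $W$ is real, the $w_x$ nonzero exponents are symmetric under $a\mapsto e-a$. Thus $\deg\mathcal E=-\frac12\sum w_x$. As $\chi(N)=0$, the index on $G_0$-invariant sections is $-r\sum w_x$.

In the Real case, $\Gamma$ acts anti-linearly on these sections. Multiplication by $i$ exchanges its two eigenspaces and commutes with the operator, so each eigenspace carries half of the index.
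\end{proof}

The $\Gamma$-invariant configurations near $B$ form a manifold of dimension $2|B|/|\Gamma|$. In the Real case, a real branch point contributes one parameter and a conjugate pair contributes two. Since $r\ge2$, Lemma~\ref{L.index} gives
\begin{equation}\label{count}
\ind D^W+\dim\{\text{positions of }B\}\le0.
\end{equation}
Equality holds when $r=2$ and all local monodromies act on $W$ as reflections.

\subsection{Generic operators}
Let $U\subset\Si$ be a nonempty invariant open set, and let $\A$ be the Fr\'echet space of invariant zeroth order terms supported in $\ov U$.

\begin{theorem}\label{T.linear}
The operator $D+a$ is super-rigid for $a$ in a residual subset of $\A$.
\end{theorem}

\begin{proof}
Choose a disc $\De$ with $\ov\De\subset U$ and, in the Real case, $\ov\De\cap c(\ov\De)=\emptyset$. Elements of $\A$ restrict to arbitrary smooth perturbations on $\ov\De$. Perturbing by polynomials shows that avoiding any one of the sets in Proposition~\ref{P.petri} over $\ov\De$ is an open and dense condition. So $D+a$ has the Petri property on $\De$ for a dense set of $a$.

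Fix a covering datum, and let $B_b$ be the invariant configurations near $B$. Choose a smooth family of equivariant diffeomorphisms $h_b$ of $\Si$ that are holomorphic near $B$ and take $B$ to $B_b$. The maps $h_b\circ\pi$ define covering data branched over $B_b$. After equivariant identifications of the bundles, the operators $(D+a)^W_b$ depend smoothly on $b$. Up to isomorphism, all covering data occur in countably many such families with $b$ in a compact set $K$. By Lemma~\ref{L.reduce} and Baire's theorem, it suffices to show that the open condition ``$(D+a)^W_b$ is injective for all $b\in K$'' is dense.

By \eqref{count}, we need only check the spanning hypothesis of Lemma~\ref{L.sard} at an operator with the Petri property. Let $\xi\ne0$ lie in the kernel. Let $\eta$ be an invariant solution of the transposed equation that annihilates all the variations $a\xi$. Expand $\xi=\sum\xi_i\otimes v_i$ and $\eta=\sum\eta_i\otimes v_i$ in an orthonormal basis of $W$. Restrict them to one sheet over a subdisc $\De'\subset\De\setminus B_b$.

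The group $G$ permutes the sheets over $\Gamma\De'$ simply transitively. So for $a$ supported in $\Gamma\De'$,
\[
0=\langle a\xi,\eta\rangle=|G|\operatorname{Re}\int_{\De'}\sum_i\eta_i\,a(\xi_i).
\]
Hence $\sum\xi_i\otimes_\R\eta_i=0$ on $\De'$. Since $W$ is irreducible, $\xi$ is an injective homomorphism from $W$ to the solutions on $\wt\Si$. The $\xi_i$ are thus linearly independent, and by unique continuation they remain so on the sheet. The Petri property gives $\eta=0$ on the sheet, and therefore everywhere.
\end{proof}

\section{Real super-rigidity}\label{S.rigid}

We prove Theorem~\ref{T.A} in a relative form, which is needed in \S\ref{S.normal}. Fix $J_0\in\J$ and an invariant open set $\U\subset X$. Let $\J_\U$ be the space of $J\in\J$ that equal $J_0$ outside $\U$. Let $Z\subset X\setminus\U$ be a finite invariant union of disjoint embedded $J_0$-curves, possibly empty.

\begin{theorem}\label{T.rel}
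For $J$ in a residual subset of $\J_\U$, every curve meeting $\U$ has nonnegative index. Those of index zero are embedded, disjoint from each other and from $Z$, and super-rigid.
\end{theorem}

\begin{proof}
Call an embedded curve of index zero \textsf{regular} if it is Real and $D^+$ is invertible, or if it is not Real and $D$ is invertible. Proposition~\ref{P.simple} gives all the assertions except super-rigidity, and shows that the curves are regular.

Consider the space of pairs $(J,\Si)$, where $\Si$ is a regular Real curve meeting $\U$, and the analogous space for curves that are not Real. Both are second countable, and by the implicit function theorem both project to $\J_\U$ by local homeomorphisms. They are therefore covered by countably many continuous families $J\mapsto\Si_J$ defined on open sets $O\subset\J_\U$.

For each $d$, the set of $J\in O$ for which $\Si_J$ is $d$-rigid is open by Corollary~\ref{C.isolate}(a). To see that it is dense, fix $J\in O$. Choose a small open set $U$ with closure in $\Si_J\cap\U$, invariant if $\Si_J$ is Real and away from $\phi(\Si_J)$ otherwise. Theorem~\ref{T.linear} gives arbitrarily small $a$, supported in $\ov U$, with $D+a$ super-rigid. Lemma~\ref{L.realize} realizes $D+a$ by a nearby $J_a\in\J_\U$, and $\Si_{J_a}=\Si_J$ by local uniqueness.

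Thus the structures having a regular curve that is not super-rigid lie in a countable union of nowhere dense sets.
\end{proof}

Theorem~\ref{T.A} follows by taking $\U=X$ and applying Corollary~\ref{C.isolate}(c).

\section{Elementary operators}\label{S.elem}

Let $(\Si,c)$ be a connected symmetric surface of genus $g$. Let $(N,\tau)$ be a Real bundle of rank $2$ and degree $2g-2$ whose fixed locus is an orientable bundle. The normal bundle of an embedded Real curve in a Real Calabi--Yau 3-fold is of this kind. Denote by $\D$ the affine space of Real operators on $N$, and by $\D^\times$ the open subset where $D^+$ is invertible.

\subsection{The model}
Real bundles are classified by their rank, their degree and the class $w_1$ of their fixed locus \cite[\S4.1]{BHH}. So $N\cong L\oplus L'$, where $L$ is a line bundle of degree $g-1$ and $L'=c^*\ov L$. For the same reason there is a Real isomorphism
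\[
\mu:L\otimes L'\longrightarrow K_\Si.
\]
Adding a $(0,1)$-form $\gamma$ to $\dbar_L$ adds $\gamma+c^*\bar\gamma$ to the operator on $L\otimes L'$. We can therefore choose $\dbar_L$ so that $\mu$ is holomorphic.

Fix a Hermitian metric on $L$, the induced metric on $L'$, and an area form with $c^*\vol=-\vol$. Define anti-linear maps $\alpha:L'\to\La^{0,1}\otimes L$ and $\alpha':L\to\La^{0,1}\otimes L'$ by
\[
\mu(\alpha\xi',\xi')=i|\xi'|^2\vol,\qquad\mu(\xi,\alpha'\xi)=i|\xi|^2\vol,
\]
and set
\begin{equation}\label{model}
D_{el}(\xi,\xi')=(\dbar\xi+\alpha\xi',\ \dbar\xi'+\alpha'\xi).
\end{equation}
The form $i\vol$ is fixed by $\theta\mapsto c^*\bar\theta$, so $D_{el}$ is Real.

\begin{defn}
An operator in $\D$ is \textsf{elementary} if some Real isomorphism $N\cong L\oplus L'$ carries it to an operator of the form \eqref{model}.
\end{defn}

\begin{lemma}\label{L.elem}
Elementary operators are super-rigid.
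\end{lemma}

\begin{proof}
This is the argument of \cite{LP}. Let $(\xi,\xi')\in\ker f^*D_{el}$ for a nonconstant map $f:C\to\Si$. Composing $\mu(\xi,\xi')$ with $df$ gives a $(1,0)$-form $\theta$ on $C$, and
\[
d\theta=-i\big(|\xi|^2+|\xi'|^2\big)f^*\vol.
\]
Stokes' theorem forces $\xi=\xi'=0$.
\end{proof}

\subsection{Deforming to the model}
The goal of this subsection is the following result.

\begin{theorem}\label{T.deform}
Every connected component of $\D^\times$ contains an elementary operator.
\end{theorem}

It follows at once from the next two statements. The first rests on the fact that Real automorphisms can reverse orientations; see \cite{C} and compare \cite[Lemma 6.1]{GI}.

\begin{lemma}\label{L.sign}
There are elementary operators in two different components of $\D^\times$.
\end{lemma}

\begin{proof}
Orient the line bundle $\det D^+$ over the affine space $\D$. Comparison with its canonical orientation over $\D^\times$ defines a locally constant sign on $\D^\times$. Conjugation by a Real automorphism of $N$ preserves the class of elementary operators. It therefore suffices to find an automorphism that reverses the orientation of $\det D^+$.

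Split off a trivial Real line bundle, $N=N_0\oplus\underline\C$. We use an automorphism $1\oplus f$ with $f\circ c=\bar f$. Its sign is that of the action of $f$ on the determinant line of $\underline\C$.

There is an embedded invariant circle in $\Si$: either a component of the fixed locus, or the preimage of a one-sided curve in $\Si/c$. It has an invariant collar with a transverse coordinate $y\in(-2,2)$ that is reversed by $c$. Let $\nu(y)$ be an odd function equal to $1$ for $y\ge1$. Set $f=-e^{i\pi\nu(y)}$ on the collar and $f=1$ elsewhere.

Pinch the two conjugate circles $y=\pm\frac32$. Determinant lines extend continuously over this degeneration \cite[\S4.3]{GZ}, so the sign can be computed on the nodal curve. There $f$ equals $1$ at the nodes and on all components except one Real sphere. On that sphere, scaling $\nu$ to zero gives a Real homotopy from $f$ to the constant $-1$. The operator $\dbar^+$ on the sphere has kernel $\R$ and no cokernel, so the sign is $-1$.
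\end{proof}

\begin{prop}\label{P.two}
The space $\D^\times$ has at most two components.
\end{prop}

\begin{proof}
Let $\W\subset\D$ be the set where $\dim\ker D^+=1$. Take $D\in\W$, and let $\xi$ and $\eta$ span the kernels of $D^+$ and of its transpose. Near $D$, non-invertibility is the vanishing of a single smooth function with differential $a\mapsto\langle a\xi,\eta\rangle$. This differential is nonzero because $\xi$ and $\eta$ have finitely many zeros. So $\W$ cuts a neighborhood of $D$ into two connected pieces of $\D^\times$.

Consequently at most two components of $\D^\times$ have $D$ in their closure, and the set of these components is locally constant on $\W$. Call $D\in\W$ \textsf{free} if $\xi$ has no zeros. Assuming that $\D^\times$ is disconnected, we show that every component has a free point in its closure, and that any two free points are joined by a path in $\W$. This proves the proposition.

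\smallskip
{\sc Step 1}. Take a path $D_t$ in $\D$ from the given component to another one. Consider the operators
\[
\xi\longmapsto\big(D_t^+\xi,\lambda(\xi)\big)
\]
for three choices of $\lambda$: a fixed nonzero real functional, evaluation at a real point $z$, and evaluation at a non-real point $z$. Their indices are $-1$, $-2$ and $-4$. Counting $t$ and $z$, they depend on $1$, $2$ and $3$ parameters respectively.

If $\xi\ne0$ lies in the kernel, the variations $a\xi$ include all invariant forms supported away from the zeros of $\xi$. These are dense in the target of $D_t^+$, and $\lambda$ is surjective, so Lemma~\ref{L.sard} applies. Using Baire's theorem for an exhaustion of the non-real points, we can perturb the path, fixing its ends, so that all these operators are injective. Then $\dim\ker D_t^+\le1$ for all $t$, and nonzero elements of the kernel have no zeros. The first non-invertible operator on the path is the required free point.

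\smallskip
{\sc Step 2}. We join any two free points by a path of pairs $(D_t,\xi_t)$ with $0\ne\xi_t\in\ker D_t^+$. Let $D\in\D$, and let $\xi$ be an invariant section with $D\xi=0$ near its zeros. Using an invariant real inner product, put
\begin{equation}\label{kill}
D^\xi=D-\frac{\langle\xi,\cdot\,\rangle}{|\xi|^2}\,D\xi.
\end{equation}
This Real operator annihilates $\xi$, and it equals $D$ if $D\xi=0$. Applying \eqref{kill} to a linear path of operators, we can join two free points whenever their sections are homotopic through nowhere zero invariant sections.

Up to scale, such a section is a section of an $S^3$-bundle over $\Si/c$ that lies in a circle subbundle along the boundary. Since $S^3$ is $2$-connected, its homotopy class is determined by its winding numbers along the fixed circles of $c$. It remains to change one winding number by $\pm1$.

After a homotopy, $\xi=(\pm z,1)$ in a Real trivialization on a disc around a real point $z=0$, where the sign is ours to choose. Let $\beta(|z|)$ be a bump function on the disc equal to $1$ near $0$, and set
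\[
\xi_t=\big(\pm z,\ 1-2t\beta(|z|)\big),\qquad 0\le t\le1.
\]
The winding numbers of $\xi_0$ and $\xi_1$ differ by one, in a direction determined by the sign. The only zero in this family is at $z=0$, and all the $\xi_t$ are holomorphic near that point. So \eqref{kill} applies with any $D\in\D$ that equals $\dbar$ on the disc.

\smallskip
{\sc Step 3}. Reparametrize the resulting path so that it is smooth. We perturb $D_t$, fixing the ends, by terms $a_t$ with $a_t\xi_t=0$. We claim that Lemma~\ref{L.sard} applies to the one-parameter family of index $-1$ operators
\[
\zeta\longmapsto\big(D_t^+\zeta,\langle\xi_t,\zeta\rangle_{L^2}\big).
\]
Let $\zeta\ne0$ lie in the kernel. If $\zeta=f\xi_t$ on an open set for a real function $f$, then $\dbar f=0$ there. So $f$ is locally constant and $\zeta$ is a multiple of $\xi_t$, which contradicts orthogonality. Thus $\zeta$ and $\xi_t$ are pointwise independent over $\R$ on a dense open set.

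The variations $a_t\zeta$ include all invariant forms supported in that set. Suppose that a pair $(\eta,s)$ with $s\in\R$ annihilates both the image of the operator and these variations. Then $\eta$ is smooth by elliptic regularity and vanishes on a dense set. Hence $\eta=0$, and then $s=0$. This proves the claim. After the perturbation $\ker D_t^+=\R\xi_t$ for all $t$, so the path lies in $\W$.
\end{proof}

\begin{rem}
The deformation in Theorem~\ref{T.deform} may acquire kernel on anti-invariant sections. This is harmless below, where only Real curves need to be controlled.
\end{rem}

\section{The normal form}\label{S.normal}

\begin{proof}[Proof of Theorem~\ref{T.B}]
All curves in $X$ have index zero. Call $J$ \textsf{$\La$-rigid} if its curves of area at most $\La$ are embedded, disjoint and super-rigid. By Corollary~\ref{C.isolate}(c), they are then finite in number.

Fix a small $C^0$-ball $O\subset\J$. For $J\in O$, the integral of any fixed closed $2$-form over a $J$-curve is bounded by a uniform multiple of its area. So the areas at most $\La$ of such curves lie in a finite set. We argue by induction over this set, starting from a $\La$-rigid $J\in O$ given by Theorem~\ref{T.A}.

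Suppose that $J\in O$ is $\La$-rigid and that its Real curves of area less than $E$ are elementary, where $E\le\La$. We construct a $\La$-rigid structure in $O$ whose Real curves of area at most $E$ are elementary.

Let $\Si_1,\dots,\Si_m$ be the Real $J$-curves of area at most $E$, and let $Z$ be their union. If $\Si_i$ has area $E$, Theorem~\ref{T.deform} gives a smooth path $D_t$ in $\D^\times$ from its normal operator to an elementary one. Lemma~\ref{L.realize} realizes this path by a family $J^t$ near $\Si_i$ with $J^0=J$. If $\Si_i$ has smaller area, take $J^t=J$.

Choose smooth logarithmic cutoff functions $\beta_k:[0,\infty)\to[0,1]$ with
\[
\beta_k=1\text{ near }0,\qquad\beta_k(\rho)=0\text{ for }\rho\ge1/k,\qquad\rho\,|\beta_k'(\rho)|\le1/k.
\]
Define $J_k'(x,v)=J^{\beta_k(|v|)}(x,v)$ near each $\Si_i$, and $J_k'=J$ elsewhere. Compatibility is a pointwise condition and $|v|$ is invariant, so $J_k'\in\J$. Moreover $J_k'\to J$ uniformly, and every $\Si_i$ is an elementary $J_k'$-curve.

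By Lemma~\ref{L.elem} and Corollary~\ref{C.isolate}(b), $Z$ has a closed invariant neighborhood $V_k$ containing no other $J_k'$-curve of area at most $\La$. Apply Theorem~\ref{T.rel} with $\U=X\setminus V_k$. It gives a $\La$-rigid $J_k$ that equals $J_k'$ on $V_k$ and satisfies $\|J_k-J_k'\|_{C^1}\le1/k$. The $\Si_i$ are still elementary, $J_k\in O$ for large $k$, and \eqref{slow} holds near each $\Si_i$.

We claim that for large $k$ there are no other Real $J_k$-curves of area at most $E$. Otherwise, by Lemma~\ref{L.compact}, a sequence of them converges to a $J$-cycle of area at most $E$ with connected invariant support. Since $J$ is $\La$-rigid, this cycle is $d\,\Si_i$ for some $i$ and $d$.

\smallskip
{\sc Case 1}. If $\Si_i$ has area less than $E$, then every $D_t$ is elementary and hence $d$-rigid. This contradicts the first assertion of Lemma~\ref{L.rescale}.

\smallskip
{\sc Case 2}. If $\Si_i$ has area $E$, then $d=1$ and every $D_t^+$ is invertible. This contradicts the second assertion.

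\smallskip
The claim follows, and with it the induction step.
\end{proof}

\section{The local-to-global formula}\label{S.formula}

Let $X$ be a Real Calabi--Yau 3-fold with a twisted orientation. Let $\M^\phi_{A,h}(X)$ be the moduli space of Real stable maps of class $A$ with connected domain of genus $h$. For a complex bundle $L$, write $\mathbb D(L)$ for the sum of $L$ and its conjugate pullback under the involution, with the Real structure that exchanges the summands.

Fix an isomorphism of $\mathbb D(\underline\C)$ with the trivial Real bundle of rank two. Its determinant line has a complex orientation, obtained by projecting to the first summand, and an orientation as the square of a line. On a connected domain of genus $h$ these differ by a sign $\kappa_h$ depending only on $h$. We normalize
\[
CRGW_{A,h}(X)=\kappa_h\deg[\M^\phi_{A,h}(X)]^\vir.
\]

We use two standard properties of the virtual class.
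\begin{enumerate}[(V1)]
\item It is additive over open and closed subsets. The contribution of such a subset is unchanged by deformations during which the subset remains compact and isolated.
\item If the obstruction spaces are enlarged by an oriented bundle in which the Kuranishi maps have zero component, the class is capped with the Euler class of that bundle.
\end{enumerate}

\subsection{Contributions of super-rigid curves}
Let $(\Si,c)$ be a super-rigid Real curve of genus $g$ with normal operator $D$. Let $\M^c_{d,h}(\Si)$ be the space of connected Real stable maps to $\Si$ of degree $d\ge1$ and genus $h$. For $f$ in this space, an element of $\ker f^*D$ vanishes on the nonconstant components and is constant on the others, so it is zero. The cokernels of $(f^*D)^+$ therefore form an orbibundle $\Ob$.

Choose an isomorphism $N\cong\mathbb D(L)$. Deforming $D$ to the operator induced by $\dbar_L$ orients $\Ob$ by the complex orientation of $\det\dbar_L$. The next statement is the Real counterpart of a case of \cite[Theorem 1.2]{Zi}. By Theorem~\ref{T.A} it applies to generic $J$, for all classes at once.

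\begin{prop}\label{P.local}
Let $J$ be $\La$-rigid. Each Real curve $\Si$ of area at most $\La$ inherits twisted orientation data $\mathfrak o$, in the sense of \cite[Definition 2.1]{GI}, such that for $\omega(A)\le\La$,
\[
CRGW_{A,h}(X)=\sum_{d[\Si]=A}\ \int_{[\M^c_{d,h}(\Si)]^{\vir,\mathfrak o}}e(\Ob).
\]
The sum is over a finite set of pairs $(\Si,d)$ with $\Si$ Real, and this set does not depend on $h$.
\end{prop}

\begin{proof}
The image of a map in $\M^\phi_{A,h}(X)$ is connected and invariant, so it is a single Real curve. The moduli space is thus the disjoint union of the spaces $\M^c_{d,h}(\Si)$.

Near $\Si$, deform $J$ to $J_D$ through the dilations $m_\delta^*J$. By Corollary~\ref{C.isolate}(b) and super-rigidity, for small $\delta\ge0$ all stable maps of degree $d$ to the unit disc bundle lie in $\Si$. By (V1) we may therefore compute with $J_D$. The equation for a map to $N$ then consists of the equation for its projection $f$ to $\Si$ and a linear equation along the fibers. The latter is injective, with cokernel $\Ob$. Kuranishi charts for $N$ are thus obtained from those for $\Si$ by adding $\Ob$ as in (V2).

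It remains to compare orientations. The twisted orientation of $X$ provides a complex line bundle $\Theta$ and a class of Real trivializations of $TX\oplus\mathbb D(\Theta)$ over $\Si$. The moduli space is oriented using the pullback of this trivialization and the complex orientation for $\mathbb D(\Theta)$; see \cite[Appendix]{GI}. An isomorphism of complex bundles $L\oplus\Theta\cong(L\otimes\Theta)\oplus\underline\C$ gives
\[
\big(TX\oplus\mathbb D(\Theta)\big)|_\Si\ \cong\ T\Si\oplus\mathbb D(L\otimes\Theta)\oplus\mathbb D(\underline\C),
\]
and it respects the complex orientations of the determinant lines after any pullback.

Since the last summand has a fixed trivialization, $T\Si\oplus\mathbb D(L\otimes\Theta)$ inherits a trivialization of its determinant and a spin structure on its fixed locus. This is the data $\mathfrak o$. By \cite[Proposition 5.2]{GZ}, the trivialization determined by $\mathfrak o$ stabilizes to the given one. The orientation coming from $X$ and the one coming from $\mathfrak o$ and $L$ therefore differ only in their treatment of $\mathbb D(\underline\C)$. This difference is $\kappa_h$.
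\end{proof}

\subsection{Contributions of elementary curves}

\begin{proof}[Proof of Theorem~\ref{T.C}]
For an elementary curve, choose $N\cong\mathbb D(L)$ so that $D$ is \eqref{model}. This operator commutes with the circle action $(\xi,\xi')\mapsto(\lambda\xi,\bar\lambda\xi')$, which commutes with the Real structure. The same holds when $\alpha$ and $\alpha'$ are scaled to zero.

Under projection to $L$, the operators $(f^*D)^+$ are therefore complex-linear, and they are homotopic through complex-linear Fredholm operators to $\dbar_{f^*L}$. So $\Ob$ is a complex orbibundle representing $-\operatorname{Ind}\dbar_L$, of rank $h-1-d(g-1)$. Its Euler class is the Chern class of $-\operatorname{Ind}\dbar_L$ in that degree. The integral in Proposition~\ref{P.local} is then exactly the connected local invariant of $(\Si,L,\mathfrak o)$ defined in \cite[\S2.3]{GI}.

By \cite[\S6]{GI}, this invariant equals $\ep^d$ times the coefficient of $u^{h-1}q^d$ in \eqref{Fg}, for every topological type of $c$. Here $\ep$ is the sign of the degree one cover, which is $\ep_\Si$. Summing over $\Si$, $d$ and $h$ completes the proof.
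\end{proof}

\begin{rem}
Let $n^\R_{A,h}(X)$ be Walcher's real BPS numbers \cite{Wa}, defined by expanding the left side of Theorem~\ref{T.C} in the series $\sum_{k\text{ odd}}\frac1k(2\sinh\frac{ku}2)^{h-1}q^{kA}$. Let $n^\R_{d,h}(g)$ be the corresponding numbers for $F_g$. Since only odd $k$ occur, Theorem~\ref{T.C} distributes the global numbers over actual curves:
\[
n^\R_{A,h}(X)=\sum_{d[\Si]=A}\ep_\Si^{\,d}\;n^\R_{d,h}\big(g(\Si)\big).
\]
In particular, they inherit the integrality and finiteness proved for the local numbers in \cite[Theorem 10.1]{GI}. In genus zero, integrality was obtained by the cluster method in \cite{Za}.
\end{rem}

\appendix
\section{Transversality for simple curves}

We record the equivariant form of the usual transversality results \cite[\S3.2]{MS}, \cite{OZ}, in the notation of \S\ref{S.rigid}.

\begin{prop}\label{P.simple}
For $J$ in a residual subset of $\J_\U$, every curve meeting $\U$ has nonnegative index. Those of index zero are embedded, regular, and disjoint from each other and from $Z$.
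\end{prop}

\begin{proof}
Consider equivariant holomorphic maps $f:(C,\sigma)\to(X,\phi)$, with $C$ possibly disconnected, whose components are simple, have distinct images, and meet $\U$. A curve that is not Real is treated together with its conjugate. The expected dimension of the space of such maps is half the total index.

Each component contains a disc of injective points whose image lies in $\U$ and is disjoint from its conjugate. Near this image, a variation of $J$ can be chosen freely and then extended by symmetry.

Mark finitely many real points and conjugate pairs on $C$. Augment the universal linearized operator, acting on $W^{2,p}$ sections, by the values of the section at the marked points. At a marked point where $df=0$, also include its complex-linear derivative. We claim that the augmented operator is surjective.

Its image is closed. After averaging over the involution, an element of its annihilator gives a distribution $\eta$ such that $D_f^\dagger\eta$ is a combination of the distributions $\delta$ and $\partial_z\delta$ at the marked points. Varying $J$ shows that $\eta$ vanishes on an open set in each component. By unique continuation it is supported at the marked points. If $\eta\ne0$, the highest order part of $D_f^\dagger\eta$ at one of these points is nonzero and divisible by $\partial_{\bar z}$. This is impossible, so $\eta$ and the coefficients at the marked points vanish. This proves the claim.

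The universal moduli spaces are therefore smooth, and the evaluations above are submersive. The Sard--Smale theorem and Taubes's exhaustion argument \cite[\S3.2]{MS} give a residual set of smooth $J$ for which all these moduli spaces are cut out transversely. In particular, there are no curves of negative index. After allowing the marked points to move, the following conditions lower the dimension by the amounts shown.
\begin{center}
\begin{tabular}{lc}
two real points have the same image & $n-2$\\
a non-real point maps to $X^\phi$ & $n-2$\\
two non-real, non-conjugate points have the same image & $2n-4$\\
$df$ vanishes at a real point & $n-1$\\
$df$ vanishes at a non-real point & $2n-2$\\
a real point maps to $Z$ & $n-2$\\
a non-real point maps to $Z$ & $2n-4$
\end{tabular}
\end{center}
All these numbers are positive for $n\ge3$, so none of the conditions occurs in index zero. Hence $f$ is an embedding that misses $Z$. Transversality says that the normal operator is surjective on invariant sections, and since its index is zero it is invertible there.
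\end{proof}

\end{document}
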